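# A Short Proof of the Classification of the Stable Type of $BG$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Martino and Priddy that classifies the $p$-local stable homotopy type of $BG$, for $G$ finite, by the permutation modules on conjugacy classes of homomorphisms from $p$-groups to $G$. The proof finds one common wedge summand of the two spectra and cancels it. Indecomposable summands are neither classified nor counted. The same argument classifies all wedge summands of finite wedges of classifying spaces.

## 0. Introduction and statement of main results

Fix a prime $p$. This note concerns the question of when two finite groups have classifying spaces that are stably equivalent at $p$. Nishida [N] showed that their Sylow $p$-subgroups must be isomorphic. Martino and Priddy announced a complete answer in [MP1], with details in [MP3] and a correction in [MP4].

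For a $p$-group $Q$ and a finite group $G$, write $\mathrm{Rep}(Q,G)$ for the set of $G$-conjugacy classes of homomorphisms $Q\to G$, and $\mathrm{Inj}(Q,G)$ for the subset of classes of injections. The group $\mathrm{Out}(Q)$ acts on both by precomposition.

**Theorem 0.1 (Classification; Martino–Priddy).** *Let $G_1$ and $G_2$ be finite groups. These conditions are equivalent:*

1. *$BG_1$ and $BG_2$ have the same $p$-local stable homotopy type.*
2. *$\mathbf F_p\mathrm{Rep}(Q,G_1)\cong\mathbf F_p\mathrm{Rep}(Q,G_2)$ as $\mathrm{Out}(Q)$-modules, for all $p$-groups $Q$.*
3. *$\mathbf F_p\mathrm{Inj}(Q,G_1)\cong\mathbf F_p\mathrm{Inj}(Q,G_2)$ as $\mathrm{Out}(Q)$-modules, for all $p$-groups $Q$.*

The difficult implication is (3) $\Rightarrow$ (1). The only earlier proof we know is that of Martino and Priddy, which has three stages. First, the complete stable splitting of $BG$ ([MP2]; see also [BF]) indexes the indecomposable summands by simple modules and gives their multiplicities. Second, these multiplicities are expressed, using projective covers, in terms of the permutation modules on those injections $\alpha$ for which $C_G(\operatorname{Im}\alpha)/Z(\operatorname{Im}\alpha)$ is a $p'$-group. Third, these smaller permutation modules are recovered from (3). Ragnarsson found an error in the third stage, and [MP4] repairs it by nested downward inductions.

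Our proof uses none of these stages. Its one deep input is the Segal conjecture, on which the earlier proof also rests. We work with the following invariant.

**Definition 0.2.** Let $\mathcal S$ be the homotopy category of those spectra that are wedge summands of some $BP_1\vee\dots\vee BP_k$, where the $P_i$ are $p$-groups. For $X\in\mathcal S$ and a $p$-group $Q\ne1$, let $J_Q(X)$ be the subgroup of $\{BQ,X\}$ generated by $p\{BQ,X\}$ and by all composites
$$BQ\longrightarrow BR\longrightarrow X,\qquad R\text{ a $p$-group with }|R|<|Q|.$$
The *Brauer quotient* of $X$ at $Q$ is
$$\Phi_Q(X)=\{BQ,X\}/J_Q(X).$$

Automorphisms of $Q$ act by precomposition, the inner ones trivially. Thus $\Phi_Q$ is an additive functor from $\mathcal S$ to $\mathrm{Out}(Q)$-modules. We shall see that $\Phi_Q(BG)\cong\mathbf F_p\mathrm{Inj}(Q,G)$, so the equivalence of (1) and (3) is a special case of the next result.

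**Theorem 0.3.** *Two spectra $X,Y\in\mathcal S$ are equivalent if and only if $\Phi_Q(X)\cong\Phi_Q(Y)$ as $\mathrm{Out}(Q)$-modules for all $p$-groups $Q\neq1$.*

The proof also gives a criterion that involves only counting.

**Theorem 0.4.** *The conditions of Theorem 0.1 hold if and only if, for every $p$-group $Q$, each element of $\mathrm{Out}(Q)$ of order prime to $p$ has equally many fixed points on $\mathrm{Inj}(Q,G_1)$ and on $\mathrm{Inj}(Q,G_2)$.*

Several ingredients are borrowed. Dividing by maps that factor through smaller groups is Nishida's idea. The case $G=Q$ of Lemma 1.1 and, in substance, Lemma 1.2 belong to his theory of dominant summands ([N]; see [P, §4.1]). Martino and Priddy prove the necessity of their conditions by passing to a quotient of $\{BQ,BG\}$, as we do, and the argument for (2) $\Leftrightarrow$ (3) is theirs. Applying a Brauer quotient to a summand of maximal vertex is a familiar method for $p$-permutation modules [B], and Webb [W] uses quotients of this kind to study globally defined Mackey functors. Our contribution is the observation that a lifting property (Lemma 1.3) and cancellation replace the whole computation of multiplicities.

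Section 1 records the standard facts we use and proves three lemmas on $\Phi_Q$. Theorems 0.3 and 0.1 are proved in §2. Section 3, which is not needed for the classification, proves Theorem 0.4.

All groups are finite. We write $BG$ for the reduced suspension spectrum of the classifying space, localized at $p$. Its homotopy groups are finite $p$-groups, so it is also $p$-complete. The group of homotopy classes of maps of spectra $X\to Y$ is $\{X,Y\}$, and $\mathbf Z_p$ denotes the $p$-adic integers. An $\mathrm{Out}(Q)$-module is a finite-dimensional right $\mathbf F_p\mathrm{Out}(Q)$-module. By the Krull–Schmidt theorem such modules satisfy *cancellation*: $M\oplus N\cong M\oplus N'$ implies $N\cong N'$.

## 1. Brauer quotients

For a subgroup $L\le Q$ and a homomorphism $\varphi:L\to G$, let
$$[L,\varphi]:\ BQ\xrightarrow{\ \mathrm{tr}\ }BL\xrightarrow{\ B\varphi\ }BG,$$
where $\mathrm{tr}$ is the transfer. This map is zero if $\varphi$ is trivial. We use three standard facts, all of which are recalled in [R, §1].

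**(A) Transfer.** If $P$ is a Sylow $p$-subgroup of $G$, then $BG$ is a summand of $BP$. In particular $BG\in\mathcal S$.

**(B) The Segal conjecture** [C], [LMM], [MM]. If $Q$ is a $p$-group, then $\{BQ,BG\}$ is a free $\mathbf Z_p$-module. A basis consists of the maps $[L,\varphi]$ with $\varphi$ nontrivial, one for each class of pairs $(L,\varphi)$ under conjugation in $Q$ and in $G$.

**(C) The double coset formula.** For $[L,\varphi]:BQ\to BR$ and $[M,\psi]:BR\to BG$,
$$[M,\psi]\circ[L,\varphi]=\sum_{x\in M\backslash R/\varphi(L)}\big[\varphi^{-1}(x^{-1}Mx),\ \psi c_x\varphi\big],$$
where $c_x(y)=xyx^{-1}$. We need only that each homomorphism on the right has image in $\psi(M)$.

By (B), the morphism groups of $\mathcal S$ are free $\mathbf Z_p$-modules of finite rank, so each $\Phi_Q(X)$ is finite-dimensional. Idempotent self-maps of spectra split, by the mapping telescope. Induction on the rank of $\{X,X\}$ shows that every $X\in\mathcal S$ is a finite wedge of indecomposables, which by convention are nonzero.

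If $Z\in\mathcal S$ is indecomposable, then $\{Z,Z\}$ is a $\mathbf Z_p$-algebra of finite rank whose only idempotents are $0$ and $1$. Such an algebra is local, with $p$ in its radical [CR, §6]. Hence:

$(*)$ *If $Z\in\mathcal S$ is indecomposable and $1_Z=pf_0+f_1+\dots+f_n$ in $\{Z,Z\}$, then one of $f_1,\dots,f_n$ is an equivalence.*

Note also that if a composite $Z\to Y\to Z$ is an equivalence, then $Z$ is a summand of $Y$.

**Lemma 1.1.** *For every $p$-group $Q\ne1$ and every group $G$, the assignment $\varphi\mapsto B\varphi$ induces an isomorphism of $\mathrm{Out}(Q)$-modules*
$$\mathbf F_p\mathrm{Inj}(Q,G)\cong\Phi_Q(BG).$$

*Proof.* Call a basis element $[L,\varphi]$ of $\{BQ,BG\}$ *small* if $|\varphi(L)|<|Q|$. A small element factors through $B(\varphi(L))$, so it lies in $J_Q(BG)$. Conversely, if $R$ is a $p$-group with $|R|<|Q|$, then by (B) and (C) every composite $BQ\to BR\to BG$ is a $\mathbf Z_p$-linear combination of small elements.

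Therefore the basis elements that are not small form an $\mathbf F_p$-basis of $\Phi_Q(BG)$. These are the maps $[Q,\varphi]=B\varphi$ with $\varphi$ injective. Since $\varphi c_q=c_{\varphi(q)}\varphi$ for $q\in Q$, they are indexed by $\mathrm{Inj}(Q,G)$. The actions agree because $B\varphi\circ B\alpha=B(\varphi\alpha)$. ∎

**Lemma 1.2.** *If $Z\in\mathcal S$ is indecomposable, there is a $p$-group $Q\neq1$ such that $Z$ is a summand of $BQ$ and $\Phi_Q(Z)\neq0$.*

*Proof.* Since $Z$ is a summand of some $BP_1\vee\dots\vee BP_k$, its identity is a sum of composites $Z\to BP_i\to Z$. By $(*)$, $Z$ is a summand of a single $BP_i$.

Choose a $p$-group $Q$ of least order such that $Z$ is a summand of $BQ$. It is nontrivial because $Z\ne0$. Take $s:Z\to BQ$ and $r:BQ\to Z$ with $rs=1_Z$. If $r$ lay in $J_Q(Z)$, then $1_Z=rs$ would be a multiple of $p$ plus a sum of composites $Z\to BR_j\to Z$ with $|R_j|<|Q|$. By $(*)$, $Z$ would be a summand of some $BR_j$, contrary to the choice of $Q$. So $r$ is nonzero in $\Phi_Q(Z)$. ∎

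**Lemma 1.3 (Lifting).** *Let $Q\neq 1$ be a $p$-group, and let $X$ be a summand of $BP_1\vee\dots\vee BP_k$, where the $P_i$ are $p$-groups with $|P_i|\le|Q|$. Then for every $Y\in\mathcal S$ the map*
$$\Phi_Q:\{X,Y\}\longrightarrow\mathrm{Hom}_{\mathrm{Out}(Q)}\big(\Phi_Q(X),\Phi_Q(Y)\big)$$
*is surjective.*

*Proof.* This map is a natural transformation of additive functors of $X$, so its surjectivity passes to finite wedges and to summands. We may therefore take $X=BP$ with $|P|\le|Q|$.

If $P\not\cong Q$, then $\mathrm{Inj}(Q,P)$ is empty, and the target is zero by Lemma 1.1. If $P=Q$, then by Lemma 1.1 the module $\Phi_Q(BQ)\cong\mathbf F_p\mathrm{Out}(Q)$ is generated by the class $\iota$ of the identity. A module map $\theta:\Phi_Q(BQ)\to\Phi_Q(Y)$ is then induced by any map $BQ\to Y$ that represents $\theta(\iota)$. ∎

## 2. Classification theorem

*Proof of Theorem 0.3.* The condition is necessary because each $\Phi_Q$ is a functor. For the converse we use induction on $\operatorname{rank}\{X,X\}+\operatorname{rank}\{Y,Y\}$. If this number is zero, then $X$ and $Y$ are both zero.

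Otherwise, write $X$ and $Y$ as finite wedges of indecomposables, and assign to each of these indecomposables a $p$-group as in Lemma 1.2. Let $Z$ be one whose group $Q$ has the largest order. By symmetry we may assume $X\simeq Z\vee X'$.

The module $\Phi_Q(Z)$ is a nonzero direct summand of $\Phi_Q(X)\cong\Phi_Q(Y)$. So there are module maps
$$\Phi_Q(Z)\longrightarrow\Phi_Q(Y)\longrightarrow\Phi_Q(Z)$$
whose composite is the identity. By the maximality of $|Q|$, Lemma 1.3 applies both to maps out of $Z$ and to maps out of $Y$. Hence these module maps are induced by maps of spectra
$$Z\xrightarrow{\ u\ }Y\xrightarrow{\ v\ }Z.$$
The map $1_Z-vu$ induces zero on the nonzero module $\Phi_Q(Z)$, so it is not an equivalence. By $(*)$, $vu$ is an equivalence. Thus $Y\simeq Z\vee Y'$ for some $Y'\in\mathcal S$.

For every $p$-group $R\ne1$ we now have
$$\Phi_R(Z)\oplus\Phi_R(X')\cong\Phi_R(Z)\oplus\Phi_R(Y'),$$
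and cancellation gives $\Phi_R(X')\cong\Phi_R(Y')$. By induction $X'\simeq Y'$, and so $X\simeq Y$. ∎

*Proof of Theorem 0.1.* For $Q=1$, conditions (2) and (3) hold trivially. So (1) $\Leftrightarrow$ (3) follows from (A), Lemma 1.1 and Theorem 0.3.

To compare (2) with (3), sort homomorphisms by their kernels:
$$\mathrm{Rep}(Q,G)=\coprod_{N\trianglelefteq Q}\mathrm{Inj}(Q/N,G).$$
The group $\mathrm{Out}(Q)$ permutes the pieces as it permutes the normal subgroups $N$. The stabilizer $A_N$ of $N$ acts on the corresponding piece through the natural homomorphism $A_N\to\mathrm{Out}(Q/N)$. Hence
$$\mathbf F_p\mathrm{Rep}(Q,G)\cong\mathbf F_p\mathrm{Inj}(Q,G)\ \oplus\ \bigoplus_{N\ne1}\mathrm{Ind}_{A_N}^{\mathrm{Out}(Q)}\,\mathbf F_p\mathrm{Inj}(Q/N,G),$$
where $N$ runs over representatives of the $\mathrm{Out}(Q)$-orbits of nontrivial normal subgroups. This shows that (3) implies (2).

Conversely, assume (2) and use induction on $|Q|$. For each $N\neq1$, the terms indexed by $N$ for $G_1$ and for $G_2$ are isomorphic, since $|Q/N|<|Q|$. Cancelling them gives (3) for $Q$. ∎

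## 3. A numerical criterion

We use two results of Brauer on a finite group $\Gamma$ [S, §§16.1, 18.2]. Finitely generated projective $\mathbf F_p\Gamma$-modules with the same composition factors are isomorphic. Finite-dimensional $\mathbf F_p\Gamma$-modules have the same composition factors if and only if they have the same Brauer character. Composition factors are always counted with multiplicity.

The next statement is in the spirit of Webb's results on nonsingular Cartan matrices for globally defined Mackey functors [W].

**Proposition 3.1.** *Let $X,Y\in\mathcal S$. If $\Phi_Q(X)$ and $\Phi_Q(Y)$ have the same composition factors for all $p$-groups $Q\ne1$, then $X\simeq Y$.*

*Proof.* Follow the induction in the proof of Theorem 0.3. For the group $Q$ of largest order chosen there, $\Phi_Q(X)$ and $\Phi_Q(Y)$ are summands of sums of modules $\Phi_Q(BP)$ with $|P|\le|Q|$. By Lemma 1.1 each such $\Phi_Q(BP)$ is zero or free. So $\Phi_Q(X)$ and $\Phi_Q(Y)$ are projective, and hence isomorphic.

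This is the only isomorphism needed to obtain $X\simeq Z\vee X'$ and $Y\simeq Z\vee Y'$. The hypothesis on composition factors passes to $X'$ and $Y'$ by subtraction, and the induction continues. ∎

*Proof of Theorem 0.4.* The Brauer character of a permutation module, evaluated at an element of order prime to $p$, is the number of fixed points of that element. So the stated condition says that $\mathbf F_p\mathrm{Inj}(Q,G_1)$ and $\mathbf F_p\mathrm{Inj}(Q,G_2)$ have the same composition factors for all $Q$. This follows from (3), and it implies (1) by Lemma 1.1 and Proposition 3.1. ∎
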